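\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Aff}{\mathbb A}
\newcommand{\bP}{\mathbf P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}

\title{Gorenstein canonical Fano threefolds of degree greater than 54}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify, up to isomorphism, the Fano threefolds with canonical Gorenstein singularities and anticanonical degree greater than $54$. There are $33$ individual threefolds and two one-parameter families. The previous classification covered degrees at least $64$.
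\end{abstract}

\maketitle

\section{Introduction}

A \emph{Fano threefold} is a normal complex projective threefold $X$ with canonical Gorenstein singularities and $-K_X$ ample. Its \emph{degree} is $d=(-K_X)^3$, and $h^0(-K_X)=d/2+3$.

\subsection*{Previous results}
Prokhorov \cite{Pr} proved that $d\le72$, with equality only for $\PP(1,1,1,3)$ and $\PP(1,1,4,6)$. Karzhemanov \cite{K1} showed that there are exactly two Fano threefolds with $64<d<72$. In \cite{K2} he treated $d=64$, giving seven constructions and leaving the isomorphism classes open. He also noted that his method gives no hope of a classification for $d<64$.

To our knowledge, classifications below $64$ are known only under extra hypotheses, such as smoothness or a torus action \cite{KS,BH}. Recent work \cite{JLL,JZZ,Li} gives sharp upper bounds for the degree without the Gorenstein hypothesis, but does not extend the Gorenstein classification.

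\subsection*{The result}
For a finite-dimensional space $V\subset\CC[t,y,z]$, let $X(V)$ be the closure of the image of $\Aff^3$ under the map given by $V$. Monomials are always written $t^ky^iz^j$. Put
\begin{align*}
R_{ab}&=\langle t^ky^iz^j: k+ai+bj\le a+b+2\rangle,\\
Q&=\langle t^ky^iz^j: k+2j\le4,\ i+2j\le4\rangle,\\
T&=\langle t^ky^iz^j: k+2j\le4,\ i+j\le3\rangle .
\end{align*}
Let $V[w_1w_2w_3]$ consist of the elements of $V$ all of whose monomials satisfy
\[
w_1k+w_2i+w_3j\ge w_1+w_2+w_3-1 .
\]
We also need the following subspaces.
\begin{itemize}
\item $B_1\subset R_{24}$: the monomial $y^4$ is absent.
\item $B_2\subset R_{24}$: $y^4$ and $y^2z$ are absent.
\item $B_3\subset R_{24}$: $y^2z$ is absent, and $z^2$, $y^4$ have opposite coefficients.
\item $B_4\subset R_{24}$: $y^4$ and all $t^ky^3$ are absent.
\item $L_1\subset R_{46}$: $z^2$ and $y^3$ have opposite coefficients.
\item $L_2\subset L_1$: all $t^kyz$ are absent.
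\item $D\subset R_{46}[111]$: $t^{12}$, $t^{11}$, $t^8y$, $t^6z$ are absent.
\item $C_G=\{f\in R_{46}: f(0,y,z)\in\CC G\}$, for a Weierstrass cubic $G(y,z)$.
\end{itemize}
Put $G_\epsilon=z^2-y^3-\epsilon y^2$ for $\epsilon=0,1$. In the table, $G=z^2-y^3-\alpha y-\beta$ with arbitrary $\alpha,\beta\in\CC$. The number in parentheses is the Picard number $r$ of a $\mathbb Q$-factorial terminalization.

\begin{theorem}\label{main}
The Fano threefolds of degree $d>54$ are exactly the varieties $X(V)$ with $V$ in the following table.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l}
d&V\ (r)\\ \hline
72&R_{13}\ (2),\quad R_{46}\ (5)\\
70&L_1\ (6)\\
66&R_{35}\ (5)\\
64&R_{11}\ (1),\quad Q\ (3),\quad R_{13}[111]\ (3),\quad R_{24}\ (3),\quad R_{46}[111]\ (6),\quad L_2\ (7)\\ \hline
62&R_{12}\ (2),\quad B_1\ (4),\quad L_1[111]\ (7)\\
60&R_{34}\ (5),\quad B_2\ (5),\quad B_3\ (5),\quad \text{the family }C_G\ (7)\\
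58&R_{13}[101]\ (3),\quad R_{13}[112]\ (4),\quad R_{35}[111]\ (6),\quad R_{46}[112]\ (7),\\
&C_{G_0}[111]\ (8),\quad C_{G_1}[111]\ (8)\\
56&R_{11}[111]\ (2),\quad T\ (3),\quad R_{12}[110]\ (3),\quad R_{23}\ (4),\quad Q[111]\ (4),\\
&R_{24}[111]\ (4),\quad B_4\ (5),\quad R_{46}[122]\ (7),\quad D\ (7),\\
&L_1[112]\ (8),\quad L_2[111]\ (8),\quad \text{the family }C_G\cap L_2\ (8)
\end{array}
\]
Different entries give non-isomorphic threefolds. Two members of the same family are isomorphic if and only if the corresponding projective plane cubics are isomorphic.
\end{theorem}

The classification in degrees $56$, $58$, $60$ and $62$ is new. So is the determination of the isomorphism classes in degree $64$: there are exactly six, including $X(R_{24})=\PP(1,1,2,4)$.

\begin{corollary}\label{cor}
\begin{enumerate}
\item Every Fano threefold of degree $>54$ is a birational linear projection (possibly the identity) of one of ten toric Fano threefolds.
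\item A singular Fano threefold with only cDV singularities has degree at most $56$, and this bound is attained.
\end{enumerate}
\end{corollary}

The bound for cDV singularities in \cite{K1} is $64$.

The reduction to Mori fibre spaces in Section~\ref{red} follows Prokhorov's strategy \cite{Pr}: project from a line or a plane, then run an adjoint minimal model program. In Section~\ref{ten} we show that the anticanonical sections always embed in one of ten explicit spaces. In Section~\ref{sub} we find the subspaces that occur. The idea of producing Fano threefolds by successive projections goes back to Fano; see also \cite{K1,K2,CKP}.

\section{Anticanonical spaces and existence}\label{pre}

We use the following fact throughout.

\smallskip\noindent\textbf{(A)} \cite{JR1}, \cite[Theorems 1.5, 1.6]{CPS}. If $d>54$, then $-K_X$ is very ample and embeds $X$ as an intersection of quadrics.
\smallskip

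Fix the function field $\mathbb K$ of a threefold. A \emph{model} is a normal projective variety with function field $\mathbb K$. For each model $W$ we regard $V_W=H^0(W,-K_W)$ as a subspace of $\bigwedge^3\operatorname{Der}_\CC\mathbb K$. An element $s$ of the latter has an order $\ord_Es$ along every prime divisor $E$ on every model. The space $V_W$ is defined by the conditions $\ord_E\ge0$ for $E\subset W$. Hence $V_W\subset V_{W'}$ for every birational contraction $W\dashrightarrow W'$.

For a finite-dimensional space $V$ put $\ord_EV=\min_{s\in V}\ord_Es$. If $V\subset V_W$ and $K_W$ is $\mathbb Q$-Cartier, then
\begin{equation}\label{ord}
\ord_EV=\mult_E|V|-a(E,W),
\end{equation}
where $a(E,W)$ is the discrepancy. Call $V$ \emph{canonical} if $\ord_EV\le0$ for all $E$. If $X$ is Fano with $d>54$, then $\ord_EV_X=-a(E,X)$. So $V_X$, and every space containing it, is canonical of dimension at least $31$.

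We identify a polynomial $f$ with $f\,\partial_t\wedge\partial_y\wedge\partial_z$. Then $R_{ab}=V_{\bP}$, where $\bP=\PP(1,1,a,b)$ has coordinates $(x:t:y:z)$ and $\Aff^3$ is the chart $x=1$. Put $\Lambda=\{x=t=0\}$. The open set $\bP\setminus\Lambda$ is smooth and homogeneous under $\operatorname{Aut}\bP$. The spaces $Q$ and $T$ are the anticanonical spaces of $\PP(\cO\oplus\cO(2,2))$ and $\PP(\cO\oplus\cO(2,1))$ over $\PP^1\times\PP^1$.

Two kinds of divisors will be used repeatedly.

\emph{Monomial divisors.} For a primitive $w\in\ZZ^3$, the toric divisor $E_w$ satisfies
\[
\ord_{E_w}(t^ky^iz^j)=w\cdot(k-1,i-1,j-1)+1.
\]
Thus $[w_1w_2w_3]$ is the condition $\ord_{E_w}\ge0$. A monomial linear system has a toric resolution. Therefore a space spanned by monomials is canonical if and only if $(1,1,1)$ is an interior point of its Newton polytope.

\emph{Divisors over an $A_1$-curve.} Let $(a,b)=(2,4)$ or $(4,6)$, and let $o\in\Lambda$ have stabilizer of order $2$. Near $o$ we have $\bP\simeq(\Aff^2_{x,t}/\pm1)\times\Aff^1_v$, where $v$ is any function whose restriction to $\Lambda$ has a simple zero at $o$. The divisor $E_n(v)$ with weights $(\frac12,\frac12,n)$ has discrepancy $n$. Hence, for $f\in R_{ab}$,
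\begin{equation}\label{A1}
\ord_{E_n(v)}f\ge0\iff f|_{v=0}\text{ vanishes to order at least $2n$ in }(x,t).
\end{equation}

\begin{proposition}\label{exist}
For every $V$ in the table, $X=X(V)$ is a Fano threefold of the stated degree, and $V_X=V$.
\end{proposition}

\begin{proof}
Each $V$ is cut out of $V_W=R_{ab}$, $Q$ or $T$ by conditions $\ord_E\ge0$, with $E$ in a finite set $\Sigma$. Indeed:
\begin{itemize}
\item for $B_1,B_2,B_4$ use $w=(0,-1,-1)$, $(0,-2,-3)$, $(0,-1,0)$ respectively;
\item for $D$ blow up $(1:0:0:0)$ and $(0:1:0:0)$;
\item for $C_G$ blow up the curve $t=G=0$;
\item for $L_1,L_2$ use \eqref{A1} with $v=z^2-y^3$, and for $B_3$ use it with $n=1$ at both zeros of $v=z^2-y^4$.
\end{itemize}

Next, $V$ is canonical. A monomial $V$ in the table contains $yz$ and $t^2yz$. Its exponents $(i,j)$ include $(0,0)$, $(2,0)$, $(0,2)$, and one of $(3,0)$, $(2,1)$. So $(1,1,1)$ is an interior point.

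The space $B_3$ contains $z^2-y^4+t^8+1$, which defines a surface with only $A_1$ points. Every other non-monomial $V$ contains $G+t^5+t^7$, where $G$ is the cubic in its name, or $G_0$ if there is none. This Weierstrass equation is minimal at every point of $\PP^1$. Indeed, for finite $t$ the cubic in $y$ can have a triple root only if $G=z^2-y^3-\beta$, and $t^7+t^5-\beta$ has no root of multiplicity $\ge6$; at infinity the constant term vanishes to order $5$. So in each case $|V|$ contains an irreducible Cartier divisor $S\subset\bP$ with Du Val singularities. By inversion of adjunction $(\bP,S)$ is canonical, and hence so is $V$.

Take a $\mathbb Q$-factorial terminal modification $Y$ of the canonical mobile pair $(W,|V|)$. By \cite[Lemma 1.22]{Al}, the system $|V|\subset|-K_Y|$ has only isolated base points, and these are smooth points of $Y$. Also $V$ contains $m,mt,my,mz$ for some monomial $m$, so it defines a birational map. Thus $-K_Y$ is Cartier, nef and big.

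The prime divisors on $Y$ are exactly those with $\ord_EV=0$. They include the divisors on $W$ and those in $\Sigma$, so $V_Y=V$. The anticanonical model of $Y$ is therefore a Fano threefold of degree $2\dim V-6$. Counting monomials gives the degrees in the table, and by (A) this model is $X(V)$.
\end{proof}

\section{Reduction to standard fibrations}\label{red}

A \emph{terminalization} of $X$ is a crepant projective birational morphism $Y\to X$ with $Y$ terminal and $\mathbb Q$-factorial. Such a $Y$ is factorial and of Fano type. We need four more known results.

\smallskip\noindent\textbf{(B)} \cite{Cu}, \cite[4.5, 4.9, 5.2]{Pr}. A $K_Y$-negative extremal contraction $Y\to Y'$ is not small. If it contracts a divisor $E$, then either $Y'$ is terminal and factorial with $-K_{Y'}$ nef and big, or the image of $E$ in $X$ is a line or a plane. If $Y'$ is a surface and $d>54$, then $Y'$ is smooth and rational and $Y\to Y'$ is a $\PP^1$-bundle.

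\smallskip\noindent\textbf{(C)} \cite[Theorem 1.1]{AT}. Let $H$ be an ample Cartier divisor on a terminal $\mathbb Q$-factorial threefold. A birational $(K+H)$-negative extremal contraction contracts a divisor to a smooth point.

\smallskip\noindent\textbf{(D)} \cite[Theorem 5.1]{AW}. Let $g:W\to Z$ be a contraction of a terminal variety, and let $H$ be a $g$-ample Cartier divisor with $K_W+\lambda H\equiv_g0$, $\lambda>0$. If all fibres have dimension $<\lambda+1$, then $H$ is $g$-free.

\smallskip\noindent\textbf{(E)} Let $W$ be a terminal $\mathbb Q$-factorial threefold of Picard number one with $(-K_W)^3>54$. Suppose that $W$ is Gorenstein, or that $-K_W\equiv\lambda H$ with $H$ Cartier and $\lambda>1$. Then $W$ is $\PP^3$, $\PP(1,1,1,2)$ or $\PP(1,1,2,3)$.

\smallskip
Here is how (E) follows from the literature. A Gorenstein $W$ has a smoothing with the same Picard group and degree \cite{Na,JR2}. The smoothing must be $\PP^3$, so $W$ has index $4$ and is itself $\PP^3$. By Sano's theorem \cite{Sa}, a non-Gorenstein $W$ of index $\lambda>1$ is one of
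\begin{gather*}
\PP(1,1,1,2),\qquad X_3\subset\PP(1,1,1,1,2),\\
X_4\subset\PP(1,1,1,2,I)\ \ (I=2,3),\qquad X_6\subset\PP(1,1,2,3,I)\ \ (2\le I\le6).
\end{gather*}
The degrees are $125/2$, $81/2$, $2(I+1)^3/I$ and $(I+1)^3/I$. Only the first, and the last with $I=6$, exceed $54$. For $I=6$ the equation involves the last variable, since otherwise the vertex is not terminal. So $W=\PP(1,1,2,3)$ in that case.

\begin{proposition}\label{mfs}
If $X$ is a Fano threefold with $d>54$, then $V_X\subset V_W$ for a model $W$ of one of the following types:
\begin{enumerate}
\item $\PP^3$, $\PP(1,1,1,2)$ or $\PP(1,1,2,3)$;
\item a $\PP^2$-bundle over $\PP^1$;
\item a quadric bundle in a $\PP^3$-bundle over $\PP^1$, with all fibres of rank at least $3$;
\item a $\PP^1$-bundle over a smooth rational surface.
\end{enumerate}
\end{proposition}

\begin{proof}
Degrees of Fano threefolds are bounded \cite{Bo}. So we may assume that $V_X$ is maximal among anticanonical spaces of Fano models. Let $Y$ be a terminalization of $X$.

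Every mobile divisor $H$ on $Y$ becomes nef, hence semiample, on another terminalization. To see this, run the $H$-MMP. Each $H$-negative extremal ray is small. It is $K$-trivial by (B) and the nefness of $-K$, so each step is a flop over $X$.

\smallskip
\emph{Case 1: there is a big mobile divisor $H$ on $Y$ with $K_Y+H$ not pseudo-effective.}
We may assume that $H$ is nef. Run the $(K_Y+H)$-MMP. As long as $H$ is nef, each step is $K$-negative. If $H$ is trivial on the contracted ray, it stays nef, big and Cartier. If $H$ is positive on a birational ray, apply (C) to $H$ plus the pull-back of an ample divisor. The step contracts a divisor to a smooth point, so the push-forward of $H$ is again nef, big and Cartier.

We reach a terminal $\mathbb Q$-factorial Mori fibre space $g:W\to Z$ with $V_X\subset V_W$ and $-K_W\equiv_g\lambda H$, $\lambda>1$. If $Z$ is a point, then $(-K_W)^3\ge d$ and (E) gives (1). Otherwise $H$ is $g$-free by (D), and $Z$ is rational because $W$ is rationally connected. Locally over $Z$, a general member $S\in|H|$ is smooth and avoids the singular points of $W$.

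Suppose that $Z$ is a surface. Then $g$ is equidimensional and $H$ has degree $1$ on the general fibre. Locally $S\to Z$ is finite and birational, so $Z$ is smooth. The reflexive sheaf $g_*\cO(H)$ is then locally free. The morphism $W\to\PP(g_*\cO(H))$ is finite and birational, hence an isomorphism. This is (4).

Suppose that $Z=\PP^1$. The general polarized fibre is $(\PP^2,\cO(1))$, $(\PP^2,\cO(2))$ or a smooth quadric with its hyperplane class. All fibres are irreducible, as $\rho(W/Z)=1$. They are reduced, since the smooth surface $S$ is fibred in rational curves and so has no multiple fibre. In the quadric case, $H$ gives a finite birational morphism onto a quadric bundle with integral fibres. This bundle is normal, and we obtain (3).

Suppose now that the general fibre is $\PP^2$. Let $\Theta$ be whichever of $H$ and $-K_W-H$ restricts to $\cO(1)$. We claim that $V_W\subset V_P$ for $P=\PP(g_*\cO(\Theta))$, which gives (2).

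Work over a local ring $O$ of $\PP^1$, with parameter $\tau$. The closed fibre is integral, so $\operatorname{Cl}(W_O)=\ZZ\Theta$. In particular $2\Theta$ is Cartier, relatively ample and relatively free. Put $A=\bigoplus_nH^0(W_O,n\Theta)$. Then $\bar A=A/\tau A$ is a domain with the Hilbert function of a polynomial ring in three variables, and $\bar A_2$ generates a subring of dimension $3$. Let $x_1,x_2,x_3$ be a basis of $A_1$.

If the $x_i$ satisfy no quadratic relation in $\bar A$, their products span $\bar A_2$. They are then algebraically independent in $\bar A$, so $A=O[x_1,x_2,x_3]$ and $W_O=P_O$.

Otherwise their ideal of relations is generated by an irreducible quadric $\bar q$, and one more element $u$ is needed to span $\bar A_2$. The three-dimensional domain $\CC[x_1,x_2,x_3,u]/(\bar q)$ has three-dimensional image in $\bar A$, so it injects. It has the same Hilbert function, so it equals $\bar A$. By Nakayama's lemma,
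\[
W_O=\{\tau^eu=q(x_1,x_2,x_3)\}\subset\PP_O(1,1,1,2),\qquad e\ge1 .
\]
Anticanonical sections of $W_O$ are forms $u\ell(x)+c(x)$ of degree $3$. By the residue formula, such a form corresponds on $P_O$ to the cubic $\pm(q\ell+\tau^ec)$, which is regular. This proves the claim.

\smallskip
\emph{Case 2: there is no such $H$.}
The threefold $X$ is not covered by lines, because it is canonical and free rational curves on a resolution have anticanonical degree at least $2$.

We claim that no terminalization has a birational $K$-negative extremal contraction $Y\to Y'$. Let $E$ be the exceptional divisor of one. If $-K_{Y'}$ is Cartier, nef and big, then $V_X=V_{Y'}$ by maximality. This gives $\ord_EV_X=-a(E,Y')<0$, which is absurd. So by (B) the image of $E$ in $X$ is a line or a plane.

By (A), the fibres of the projection of $X$ from this linear space are open subsets of linear spaces. As $X$ is not covered by lines, the projection is birational. The mobile part $H$ of $|-K_Y-E|$ is therefore big. But $-(K_Y+H)$ is effective and nonzero, contrary to the assumption of Case 2. This proves the claim.

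So $Y$ has an extremal contraction of fibre type. If the base is a point or a surface, (E) or (B) finishes the proof. Otherwise let $F$ be a general fibre of $Y\to\PP^1$. Since $h^0(-K_F)\le10$, the mobile part $H$ of $|-K_Y-F|$ has $h^0(H)\ge d/2-7$. It is not big. After flops it defines a fibration $Y\to Z_0$ over a curve or a surface.

If $Z_0$ is a curve, then $H\sim nF'$ with $F'$ a general fibre and $n\ge d/2-8$. The image of $F'$ in $X$ is not covered by lines, so $K_Y^2\cdot F'\ge3$. Then $d\ge3(d/2-8)$, that is, $d\le48$, a contradiction. Hence $Z_0$ is a surface. There is a $K_Y$-negative extremal contraction over $Z_0$. By the claim it is of fibre type, and (B) gives (4).
\end{proof}

\section{Ten ambient spaces}\label{ten}

\begin{proposition}\label{ambient}
Let $X$ be a Fano threefold with $d>54$. For a suitable identification $\CC(X)=\CC(t,y,z)$, the space $V_X$ is contained in one of the following spaces.
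\[
\begin{array}{c|cccccccccc}
R&R_{13}&R_{46}&R_{35}&R_{11}&Q&R_{24}&R_{12}&R_{34}&R_{23}&T\\ \hline
\dim R&39&39&36&35&35&35&34&33&31&31
\end{array}
\]
\end{proposition}

\begin{proof}
Take $W$ as in Proposition~\ref{mfs}. The space $V_W$ is canonical and $\dim V_W\ge31$. In particular $|-K_W|$ has no fixed component. Type (1) gives $R_{11}$, $R_{12}$ or $R_{23}$. We treat the other types in order, allowing reduction to an earlier type.

\smallskip
\emph{$\PP^2$-bundles.} For some $0\le a\le b$,
\[
V_W=\langle t^ky^iz^j:\ i+j\le3,\ k+ai+bj\le a+b+2\rangle .
\]
Since $(1,1,1)$ is an interior point, there is a monomial with $j\ge2$ and one with $i+j=3$. Thus $2a-2\le b\le a+2$. The pairs $(a,b)=(0,0),(0,1),(2,2)$ give dimension $30$. The pair $(0,2)$ gives $T$. The remaining pairs are
\[
(1,1),\ (1,2),\ (1,3),\ (2,3),\ (2,4),\ (3,4),\ (3,5),\ (4,6),
\]
and for these $V_W\subset R_{ab}$.

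\smallskip
\emph{Quadric bundles.} Write $W\in|2\xi-cF|$ in $\PP(\cE)$, where $\cE=\bigoplus_{i=1}^4\cO(d_i)$, $\xi$ is the tautological class and $F$ is a fibre. Put
\[
e_i=d_i-c/2,\qquad e_1\ge\dots\ge e_4,\qquad s=\sum e_i\in\ZZ,\qquad N=\xi-(c/2)F.
\]
The equation of $W$ is $q=\sum q_{ij}x_ix_j$, where $q_{ij}$ is a binary form of degree $e_i+e_j$. We have $N^4=s$, $N^3F=1$ and $-K_W=2N+(2-s)F$. For the projection $g:W\to\PP^1$ there is an exact sequence
\begin{equation}\label{seq}
0\to\cO(2-s)\xrightarrow{\ q\ }\bigoplus_{i\le j}\cO(e_i+e_j+2-s)\to g_*\cO(-K_W)\to0 .
\end{equation}

Suppose first that $q_{44}\ne0$. Then $e_4\ge0$, so $N$ is nef. The class $N-e_1F$ is effective on $W$, and $|-K_W|$ is mobile. Hence
\[
0\le(2N+(2-s)F)\cdot(N-e_1F)\cdot N\cdot2N=2(s+2-2e_1).
\]
Twist \eqref{seq} by $\cO(-3)$. In the middle term only the summand $i=j=1$ can have sections, and it has $\max(0,2e_1-s)\le2$ of them. The first map on $H^1$ is dual to
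\[
(q_{ij}):\ \bigoplus H^0(\cO(s-1-e_i-e_j))\to H^0(\cO(s-1)).
\]
This map is surjective. Indeed, the $q_{ij}$ with $i,j\ge2$ have no common zero, since all fibres have rank at least $3$. So their ideal contains a form of degree $2e_2$ coprime to $q_{44}$. These two forms generate all forms of degree at least $2e_2+2e_4-1$, and $2e_2+2e_4\le s$. It follows that $h^0(-K_W-3F)\le2$. As $g_*\cO(-K_W)$ has rank $9$, we get $\dim V_W\le2+27$, a contradiction.

Thus $q_{44}=0$. The section $\sigma=\{x_1=x_2=x_3=0\}$ lies in $W$, and $-K_W\cdot\sigma=2e_4+2-s$.

Suppose that this number is negative, so that $V_W$ vanishes on $\sigma$. Write $q=x_4\ell+q'$, with $\ell,q'$ forms in $x_1,x_2,x_3$. We have $\ell\neq0$: otherwise $\sigma$ is a curve of $A_1$ singularities and $V_W$ vanishes on the crepant divisor over it. So projection from $\sigma$ is a birational map to a $\PP^2$-bundle $P$. Locally over $\PP^1$, an element of $V_W$ is a quadric $x_4\ell_1+q_1$, with $\ell_1,q_1$ forms in $x_1,x_2,x_3$. By the residue formula it corresponds to the regular cubic $\pm(\ell q_1-\ell_1q')$ on $P$. Hence $V_W\subset V_P$, and we are done.

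Suppose instead that $2e_4+2-s\ge0$. Then \eqref{seq} gives $H^1(g_*\cO(-K_W))=0$ and $\dim V_W=27-4s$. So $s\le-1$. The determinant of $q$ has degree $2s<0$, so every fibre has rank exactly $3$. Therefore $q$ is a nowhere degenerate section of $\Sym^2\cE'(-c)$ for a rank $3$ subbundle $\cE'\subset\cE$, and $2\deg\cE'=3c$. After twisting we may assume $c=0$. Then $\deg\cE'=0$ and $\cE/\cE'=\cO(s)$, so
\[
s-2\le2e_4\le2s.
\]
Hence $s\in\{-1,-2\}$ and $e_4=s$, and consequently $\cE=\cE'\oplus\cO(s)$.

The smooth conic bundle $\{q=0\}\subset\PP(\cE')$ is a surface $\FF_n$. If $f$ is its fibre, then $N$ restricts to $-K_{\FF_n}-2f$. So $\cE'=\cO(n)\oplus\cO\oplus\cO(-n)$, and $n\le-s$. The blow-up of the curve of vertices of $W$ is crepant, and is the $\PP^1$-bundle
\[
\PP\bigl(\cO\oplus\cO(-K_{\FF_n}-(2+s)f)\bigr)\to\FF_n .
\]
For $n=0$ its anticanonical space is $Q$ or $T$. For $(s,n)=(-1,1)$, $(-2,1)$, $(-2,2)$, contracting the negative section of $\FF_n$ induces a birational contraction of this bundle to $\PP(1,1,1,2)$, $\PP(1,1,1,3)$, $\PP(1,1,2,4)$ respectively.

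\smallskip
\emph{$\PP^1$-bundles.} Write $W=\PP_Z(\cE)$ and choose a birational morphism $\mu:Z\to Z_0$, where $Z_0$ is $\PP^2$ or $\FF_n$. The map $W\dashrightarrow\PP((\mu_*\cE)^{**})$ is a birational contraction. So we may assume that $Z=Z_0$.

Let $Z=\FF_n$, with ruling $\pi$. Over a fibre $f$ of $\pi$ lies a surface $\FF_{m_f}\subset W$, whose minimal section $\sigma_f$ has $-K_W\cdot\sigma_f=2-m_f$. The general value $m$ of $m_f$ is at most $2$, since there is no fixed component. Twist $\cE$ so that its general splitting type is $(m-1,-1)$. Then $R^1\pi_*\cE$ has finite length.

If $m_f\ge3$, the splitting type on $f$ is $(m-1+h,-1-h)$ with $h\ge1$. As in Langton's method \cite{La}, replace $\cE$ by the kernel of $\cE\to\cO_f(-1-h)$. This blows up $\sigma_f$ and contracts the old $\FF_{m_f}$. All anticanonical sections vanish on $\sigma_f$, so they remain regular. The length of $R^1\pi_*\cE$ drops by $h$. After finitely many steps, $m_f\le2$ for every $f$.

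If $m=1$, all $m_f$ equal $1$, and contracting the curves $\sigma_f$ gives a $\PP^2$-bundle. If $m$ is even, twist $\cE$ so that its splitting types are $(1,1)$ or $(2,0)$. Then $W$ maps birationally onto a quadric bundle in $\PP(\pi_*\cE)$ with fibres of rank at least $3$. Both cases have been treated.

Finally let $Z=\PP^2$. Then $V_W=H^0((\ad\cE)(3))$, where $\ad\cE=\Sym^2\cE\otimes\det\cE^{-1}$. Suppose that $\cE$ is slope semistable. Then $\ad\cE$ is semistable of degree $0$, so $h^0(\ad\cE)\le3$. By the Grauert--M\"ulich theorem, $(\ad\cE)(j)$ has $3(j+1)$ sections on a general line for $j\geq1$. Hence $\dim V_W\le3+6+9+12=30$, a contradiction.

So, after twisting, there is a sequence $0\to\cO(h)\to\cE\to I\to0$ with $h\ge1$ and $I$ the ideal of a finite scheme. The bundle $(\ad\cE)(3)$ has a filtration with successive quotients $\cO(3+h)$, $I(3)$, $I^2(3-h)$. The last one has a nonzero section, since otherwise $\PP(I)$ is a fixed component. If $I\ne\cO$, this forces $h=1$ and $\dim V_W\le15+9+3$, a contradiction. Thus $\cE=\cO(h)\oplus\cO$ with $h\le3$. Then $W$ contracts to $\PP(1,1,1,h)$, and $V_W\subset R_{1h}$.
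\end{proof}

\section{The subspaces}\label{sub}

Let $V=V_X\subset R$, with $R$ as in Proposition~\ref{ambient}. We show that $X$ is in the table. The basic constraint is that $V$ has codimension at most $\dim R-31\le8$ in $R$. In particular, if $V$ lies in a space of dimension $31$, it equals that space.

\subsection{Local preparations}
Let $W$ be a model with canonical singularities and $V\subset V_W$. We start with $W=X(R)$, which is Fano by Proposition~\ref{exist}. Call a divisor $E$ \emph{new} if $\ord_EV=0<a(E,W)$. Call a smooth point $p\in W$ a \emph{double point} if all members of $|V|$ are singular at $p$. We use three facts.
\begin{enumerate}
\item[(i)] $V$ is cut out of $V_W$ by the conditions $\ord_E\ge0$ for the new divisors $E$.
\item[(ii)] The base locus of $V$ contains the centre of every new divisor. It contains no centre of a divisor with $a(E,W)=0$.
\item[(iii)] The centre of a new divisor is a base curve, a double point, or a base point at which $W$ is singular.
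\end{enumerate}
The first two follow from \eqref{ord} and $V=V_X$. For (iii), suppose that $E$ has centre a smooth point, at which some $f\in V$ is part of a system of local coordinates. Then $a(E,W)+1\ge\mult_Ef+2$, so $E$ is not new.

The inclusion $V\subset V_W$ persists if we blow up a double point, or a smooth base curve in the smooth locus. A double point on $X(R)$ imposes four conditions on $R$.

Apply (ii) to $E_{(0,0,-1)}$ and $E_{(0,-1,-1)}$. The coefficient of $z^2$ is not identically zero on $V$ if $R$ is $R_{13}$, $R_{24}$, $R_{35}$, $R_{46}$ or $Q$. The same holds for $y^3$ if $R$ is $R_{34}$ or $R_{46}$.

\begin{lemma}\label{double}
Let $R$ be $R_{13}$, $R_{35}$ or $R_{46}$. Suppose that the origin is a double point and is isolated in the base locus. After a linear change of $t,y,z$ preserving $R$, one of the following holds:
\begin{enumerate}
\item[(a)] there is one new divisor over the origin, and it imposes the condition $[111]$;
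\item[(b)] there are two, and they impose the condition $[112]$;
\item[(c)] $V=R[122]$.
\end{enumerate}
For $R_{35}$ only \textup{(a)} occurs.
\end{lemma}

\begin{proof}
Blow up the origin, with exceptional plane $E_1$. The space $R[111]$ restricts onto the space of all conics on $E_1$. If (a) fails, then $E_1$ contains a base curve or a double point. Either imposes at least three more conditions, which excludes $R_{35}$.

A base curve in $E_1$ is a line, since any other curve imposes at least five more conditions. Its equation involves $z$, because $z^2$ occurs in $V$. So we may take it to be $z=0$. Then $V\subset R[112]$, which has dimension $32$. Blow up the line, with exceptional divisor $E_2\simeq\FF_2$. The space $R[112]$ embeds $E_1$ by $zt,zy,z^2$, and embeds $E_2$ by $zt,zy,t^3,t^2y,ty^2,y^3$. A base curve or double point in $E_1\cup E_2$ would impose at least two more conditions. So there is none, and (b) holds.

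A double point on $E_1$ is not the direction of the $z$-axis, again because $z^2$ occurs. We can move it to the direction of the $t$-axis, or, for $R_{46}$, possibly to that of the $y$-axis. The latter gives $V\subset R_{46}[212]$, where $y^3$ is absent, which is impossible. The former gives $V\subset R[122]$, which has dimension $31$.
\end{proof}

\begin{lemma}\label{line}
Let $R$ be $R_{24}$ or $R_{46}$, and let $o\in\Lambda$ be a base point. Suppose that $f_0\in V$ restricts to $\Lambda$ with a simple zero at $o$. Then the new divisors with centre $o$ are $E_1(f_0),\dots,E_n(f_0)$, with $n=1$ or $2$. In suitable coordinates they cut out $B_1$ or $B_4$ in $R_{24}$, and $L_1$ or $L_2$ in $R_{46}$, according as $n=1$ or $2$.
\end{lemma}

\begin{proof}
Since $z^2$ occurs in $V$, and also $y^3$ for $R_{46}$, the point $o$ has stabilizer of order $2$. Blow up $\Lambda$ near $o$. This is a crepant resolution. The pull-back $S$ of $\{f_0=0\}$ is smooth and has a single curve $\Gamma$ over $o$.

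Let $n$ be the order of vanishing of $V|_S$ along $\Gamma$. Blow up $\Gamma$, then its copy on the strict transform of $S$, and so on, $n$ times in all. This extracts the new divisors $E_1(f_0),\dots,E_n(f_0)$. The member $S$ of the system stays smooth, and at the end there is no base curve over $o$. By (iii) there are no other new divisors with centre $o$.

Write $\phi_e$ for a form of degree $e$ in $(x,t)$. The space $R_{24}$ contains $y^4$, $y^3\phi_2$, $y^2\phi_4$, and $R_{46}$ contains $y^3$, $yz\phi_2$, $y^2\phi_4$. So \eqref{A1} imposes $1$, $4$, $9$ conditions for $n=1,2,3$. Hence $n\le2$.

Move $o$ to $z=0$ for $R_{24}$, and to $z^2=y^3$ for $R_{46}$. A substitution $z\mapsto z+y\phi_2$ removes from $f_0$ the terms of degree $2$ in $(x,t)$. Now \eqref{A1} gives the stated spaces.
\end{proof}

\begin{lemma}\label{weier}
Let $R$ be $R_{34}$, $R_{35}$, $R_{46}$ or $B_2$. Suppose that on each fibre of $(x:t):\bP\setminus\Lambda\to\PP^1$ some element of $V\subset R$ has nonzero coefficients at both $z^2$ and $y^3$. Then every base curve in $\bP\setminus\Lambda$ is a Weierstrass cubic in a fibre, and imposes six conditions on $R$. Each fibre contains at most one double point.
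\end{lemma}

\begin{proof}
A curve dominating $\PP^1$ imposes $a+b+3\ge9$ conditions on the forms in $(x,t)$, which is too many. On each fibre, $R$ restricts onto $\langle1,y,y^2,y^3,z,yz,z^2\rangle$, and some element of $V$ restricts to a Weierstrass cubic. Such a cubic is irreducible and has at most one singular point.
\end{proof}

\subsection{The cases}
We may assume $V\ne R$, which disposes of $R_{23}$ and $T$. A case below is sometimes reduced to a later one, but never to an earlier one.

\smallskip
\emph{Case $R_{11}$ or $Q$.} A curve in $\PP^3$ imposes at least five conditions on quartics. On the cone $X(Q)$, a base curve misses the vertex. It therefore maps onto a curve in $\PP^1\times\PP^1$, and imposes at least five conditions on forms of bidegree $(4,4)$. So there are no base curves, and there is a double point. By homogeneity $V=R_{11}[111]$ or $Q[111]$.

\smallskip
\emph{Case $R_{12}$.} Here $X(R)=\PP_{\PP^2}(\cO\oplus\cO(2))$ is smooth and the codimension is at most $3$. So there is a base curve, and it lies in a plane of the anticanonical embedding. A curve that is neither a fibre nor contained in the negative section imposes at least six conditions on the quintics in $x,t,y$. A fibre gives $V=R_{12}[110]$.

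The negative section is a plane and is not in the base locus. So a base curve in it is a line, say $t=0$. Then the coefficient of $z^2$ in each $f\in V$ is a multiple of $t$. The birational change of coordinates $f\mapsto tf(t,y,z/t)$ embeds $V$ in $R_{13}$; the factor $t$ is the Jacobian.

\smallskip
\emph{Case $R_{24}$.} A base curve misses the vertex $(0:0:0:1)$, so it maps onto a curve in $\PP(1,1,2)$. It would impose at least five conditions on $H^0(\PP(1,1,2),\cO(8))$. So there is none. A double point gives $V=R_{24}[111]$.

Otherwise all new divisors lie over points of $\Lambda$. The restriction of $V$ to $\Lambda$ is a subspace of $\langle z^2,y^2z,y^4\rangle$. If it has a common double zero, we may assume $V\subset B_2$. If it has one or two common simple zeros, Lemma~\ref{line} applies. When $n=2$ at one of them, $V=B_4$ by dimension. When $n=1$ at each, $V=B_1$ for one zero and $V=B_3$ for two.

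\smallskip
\emph{Case $B_2$, $R_{35}$ or $R_{34}$.} We now allow $R=B_2$, and again assume $V\neq R$. The Newton polytope of $R$ is
\[
k,i,j\ge0,\qquad k+ai+bj\le a+b+2,\qquad 2i+3j\le6 .
\]
The toric variety $X(R)$ is the union of $\bP\setminus\Lambda$ and the surface $\Pi$ given by the facet $2i+3j=6$. This surface is a cone over a curve $\Gamma$. For $B_2$ and $R_{35}$ its vertex corresponds to $z^2$, and $\Gamma$ is the conic, respectively the line, given by the monomials $t^ky^3$. For $R_{34}$ the vertex corresponds to $y^3$, and $\Gamma$ is the line given by $z^2,tz^2$. The facet normals show that the singular locus of $X(R)$ consists of $\Gamma$ and the vertex. The vertex is not a base point.

Suppose that there is a base point on $\Gamma$. After a linear change of $(x,t)$, the coefficient of $y^3$ (of $z^2$ for $R_{34}$) in each $f\in V$ is divisible by $t$. For $R=B_2$ and $R=R_{35}$, the change $f\mapsto t^2f(t,y/t,z/t)$ embeds $V$ in $R_{35}$ and $R_{46}$ respectively. For $R=R_{34}$, the change $f\mapsto t^3f(t,y/t,z/t^2)$ embeds $V$ in $R_{46}$.

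Suppose that there is no base point on $\Gamma$. Then $\Pi$ contains no base curve, as $\Gamma$ is ample on $\Pi$. Lemma~\ref{weier} applies and excludes other base curves, since the codimension is at most $5$. So there is a double point, and $R=R_{35}$ by dimension. The double point is not on the plane $\Pi$, because $V|_\Pi$ is a nonzero space of linear forms. A second double point would lie in another fibre and impose four more conditions. By Lemma~\ref{double}, $V=R_{35}[111]$.

\smallskip
\emph{Case $R_{13}$.} A base curve maps onto a curve in $\PP^2$. This is a line, say $t=0$, since otherwise it imposes at least $13$ conditions on sextics. In $\{t=0\}$ the base curve is given by a polynomial which is monic in $z$, of degree $1$ or $2$ in $z$. Degree $2$ imposes $11$ conditions. So we may take the curve to be $t=z=0$, and $V\subset R_{13}[101]$, which has dimension $32$.

In the charts $x=1$ and $y=1$, this space contains the products of $t$ and $z$ with $1$ and with the three coordinates. In the chart $t=1$ it contains $1$ and the coordinates. So it embeds the preimage of each chart in the blow-up of the curve. Another new divisor would impose at least two conditions. Thus $V=R_{13}[101]$.

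Suppose that there is no base curve. Each ruling of the cone $\bP$ contains at most one double point, because $z^2$ occurs in $V$. Two double points can be moved to $(1:0:0:0)$ and $(0:1:0:0)$, and impose eight conditions. So by Lemma~\ref{double}, $V$ is $R_{13}[111]$, $R_{13}[112]$, $R_{13}[122]$, or the space with these two double points.

The last two spaces have the form
\[
\CC z^2\oplus zH^0(-K_S)\oplus H^0(-2K_S),
\]
where $S$ is the blow-up of $\PP^2$ in two infinitely near, respectively distinct, points. So $X$ is the cone over the anticanonical image of $S$. These surfaces $S$ are also the blow-ups of $\FF_2$ and $\FF_0$ in a general point. Hence $X\simeq X(R_{24}[111])$ or $X(Q[111])$ respectively.

\smallskip
\emph{Case $R_{46}$, without base curves.} The restriction of $V$ to $\Lambda$ lies in $\langle z^2,y^3\rangle$ and involves both monomials. So there is at most one base point on $\Lambda$, and Lemma~\ref{line} applies to it. If there is one, we arrange $V\subset L_1$. The changes of coordinates used below can be chosen to preserve $L_1$.

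By Lemma~\ref{weier}, two double points lie in different fibres, and then $V=D$. Suppose that there is at most one. Type (c) of Lemma~\ref{double} gives $R_{46}[122]$. Type (b) gives $R_{46}[112]$ if there is no base point on $\Lambda$, and otherwise $L_1[112]$ by dimension.

In the remaining cases, normalize the conditions on $\Lambda$ by Lemma~\ref{line}. They define $V'=R_{46}$, $L_1$ or $L_2$. Linear changes of $(x,t)$ and the translations $y\mapsto y+\phi_4$, $z\mapsto z+\phi_6$ preserve $V'$ and act transitively on $\bP\setminus\Lambda$. Hence $V=V'$ or $V'[111]$.

\smallskip
\emph{Case $R_{46}$, with a base curve.} By Lemma~\ref{weier} we may take the curve to be $C=\{t=G=0\}$. Then $V\subset C_G$, which has dimension $33$. Apply Lemma~\ref{line} at the point $C\cap\Lambda$. If $n=2$, the normalizing substitution has the form $z\mapsto z+ty\phi_1$. It preserves $C$, and $V=C_G\cap L_2$ by dimension. So assume $n=1$, which imposes no condition on $C_G$.

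In the chart $t=1$, the space $C_G$ contains $1,x,y,z$. A Weierstrass cubic or a double point in this chart would impose at least three more conditions, so there is none.

In the chart $x=1$, blow up $C$. Since $V$ contains an element $G+tg$, the base locus lies in the chart
\[
U=\{tu=G(y,z)\}\subset\Aff^4,
\]
and within it in $\{u=-g\}$. On $U$ the space $C_G$ contains $1,t,y,z,u$, so there is no double point. A base curve in $\{t=0\}$ would dominate $C$ and impose three conditions on $\langle1,y,z\rangle$. So either $V=C_G$, or a singular point of $U$ is a base point.

In the latter case $C$ is singular. We may take $G=G_\epsilon$, and the point is the origin of $\Aff^4$. Then $V\subset C_{G_\epsilon}[111]$, which has dimension $32$. The blow-up of $U$ at the origin is smooth. Its exceptional quadric has discrepancy $1$ and is embedded by $t,y,z,u$. Another new divisor would impose at least two conditions. Hence $V=C_{G_\epsilon}[111]$.

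\smallskip
This proves that the table is complete.

\section{Isomorphism classes}

We first compute $r$. For a monomial $V$, the number $r+3$ is the number of primitive $w$ with $\ord_{E_w}V=0$. For the other spaces, $r$ is the value for $R_{24}$ or $R_{46}$ plus the number of new divisors. The conditions $L_1$ and $[111]$ contribute one divisor each. The conditions $L_2$, $B_3$, $[112]$ and $C_G$ contribute two each, and $C_G\cap L_2$ contributes three.

These divisors were found in Section~\ref{sub}. There are no others for the three non-monomial spaces of dimension $31$ either. Over $\Lambda$ this follows from Lemma~\ref{line}. Away from $\Lambda$, the blow-ups described there leave no base points:
\begin{itemize}
\item $L_1[112]$ has the same restrictions to $E_1$ and to $E_2$ as $R_{46}[112]$;
\item the quadratic parts of $L_2[111]$ include $t^2,y^2,z^2$;
\item $C_G\cap L_2$ contains $t$ and $G$.
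\end{itemize}
This gives the values in the table. It remains to separate entries with the same $(d,r)$.

For $(64,3)$, the three threefolds are the anticanonical cones over $\FF_0$, $\FF_1$ and the quadric cone. They are distinguished by the tangent cone at the vertex. The same argument separates the cones $X(Q[111])$ and $X(R_{24}[111])$, which have $(d,r)=(56,4)$. On these cones $-K$ is divisible by $2$ in the Picard group, whereas $X(R_{23})$ contains the line given by the edge $z^2,tz^2$.

For $(56,3)$, both threefolds are toric. The longest edges of their anticanonical polytopes have lattice lengths $4$ and $5$.

For $(60,5)$, the threefold $X(R_{34})$ is singular along a line, and $X(B_2)$ along a conic. The threefold $X(B_3)$ has isolated singularities. Indeed, its two new divisors map to quadric cones, while the crepant divisors over $\Lambda$ and over the vertex of $\bP$ are contracted to a point.

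The remaining coincidences involve only subspaces of $R_{46}$. Each contains $t^2,\dots,t^{10}$ or $t^4,\dots,t^{12}$. Let $A$ be the pull-back of $-K_X$ to a resolution on which $t$ is a morphism, with fibre $F$. Then $A-8F$ is effective. No other pencil with irreducible general member $F'$ has this property. Indeed, $X$ is not covered by lines, so on a common resolution we would get
\[
d=A^3\ge8A^2F\ge64\,A\cdot F\cdot F'\ge128 .
\]
Thus the pencil depends only on $X$, and so does the elliptic fibration that it induces on the minimal model of a general member of $|-K_X|$.

Call a fibre \emph{fixed} if its isomorphism class is independent of the general member. At $t\ne0$, except at $t=\infty$ for $D$, the restriction of $V$ to the fibre contains $1$ and $y$, so the $j$-invariant varies. The fixed fibres are read off from the Weierstrass equations:
\[
\renewcommand{\arraystretch}{1.25}
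\begin{array}{c|c|c|c|c|c|c}
C_G,\ C_G\cap L_2&C_{G_0}[111]&C_{G_1}[111]&L_2[111]&L_1[112]&R_{46}[122]&D\\ \hline
\{G=0\}&III&I_2&I_2&I_3&I_4&I_2,\ I_2
\end{array}
\]
These separate all remaining entries with equal $(d,r)$. They also recover the cubic $\{G=0\}$ in each family. Conversely, isomorphic cubics $z^2=y^3+\alpha y+\beta$ differ by a rescaling of $y$ and $z$, which identifies the corresponding spaces. This completes the proof of Theorem~\ref{main}.\qed

\begin{proof}[Proof of Corollary \ref{cor}]
Part (1) follows from Propositions~\ref{exist} and~\ref{ambient}.

For (2), let $V$ be an entry with $d\ge58$ other than $R_{11}$ and $R_{12}$, which give smooth threefolds. The divisor $E_{(0,0,-1)}$, or $E_{(0,-1,-1)}$ if $V=R_{34}$, is crepant over $X(V)$. Its centre is a point, because only the monomial $z^2$, respectively $y^3$, has order zero along it. Such a point is not cDV \cite{Re}. On the other hand, $X(T)$ has degree $56$. Its polytope shows that it is singular exactly along the line given by $z^2,yz^2$, where it is locally the product of an $A_1$ surface singularity and a line.
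\end{proof}

\begin{thebibliography}{99}
\bibitem{Al} V. Alexeev, \emph{General elephants of $\mathbb Q$-Fano 3-folds}, Compositio Math. 91 (1994), 91--116.
\bibitem{AT} M. Andreatta, L. Tasin, \emph{Fano--Mori contractions of high length on projective varieties with terminal singularities}, Bull. Lond. Math. Soc. 46 (2014); arXiv:1212.5075.
\bibitem{AW} M. Andreatta, J. Wi\'sniewski, \emph{A note on nonvanishing and applications}, Duke Math. J. 72 (1993), 739--755.
\bibitem{BH} A. B\"auerle, J. Hausen, \emph{On Gorenstein Fano threefolds with an action of a two-dimensional torus}, arXiv:2108.03029.
\bibitem{Bo} A. Borisov, \emph{Boundedness of Fano threefolds with log-terminal singularities of given index}, J. Math. Sci. Univ. Tokyo 8 (2001), 329--342.
\bibitem{CKP} I. Cheltsov, L. Katzarkov, V. Przyjalkowski, \emph{Birational geometry via moduli spaces}, arXiv:1405.3374.
\bibitem{CPS} I. Cheltsov, V. Przyjalkowski, C. Shramov, \emph{Hyperelliptic and trigonal Fano threefolds}, Izv. Math. 69 (2005).
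\bibitem{Cu} S. Cutkosky, \emph{Elementary contractions of Gorenstein threefolds}, Math. Ann. 280 (1988), 521--525.
\bibitem{JR1} P. Jahnke, I. Radloff, \emph{Gorenstein Fano threefolds with base points in the anticanonical system}, Compos. Math. 142 (2006).
\bibitem{JR2} P. Jahnke, I. Radloff, \emph{Terminal Fano threefolds and their smoothings}, Math. Z. 269 (2011).
\bibitem{JLL} C. Jiang, H. Liu, J. Liu, \emph{Optimal upper bound for degrees of canonical Fano threefolds of Picard number one}, arXiv:2501.16632.
\bibitem{JZZ} C. Jiang, T. Zhang, Y. Zou, \emph{A canonical Fano threefold has degree $\le72$}, arXiv:2510.06856.
\bibitem{K1} I. Karzhemanov, \emph{On Fano threefolds with canonical Gorenstein singularities}, Sb. Math. 200 (2009); arXiv:0805.3927.
\bibitem{K2} I. Karzhemanov, \emph{Fano threefolds with canonical Gorenstein singularities and big degree}, Math. Ann. 362 (2015); arXiv:0908.1671.
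\bibitem{KS} M. Kreuzer, H. Skarke, \emph{Classification of reflexive polyhedra in three dimensions}, Adv. Theor. Math. Phys. 2 (1998).
\bibitem{La} S. Langton, \emph{Valuative criteria for families of vector bundles on algebraic varieties}, Ann. of Math. 101 (1975), 88--110.
\bibitem{Li} M. Li, \emph{Degrees of non-Gorenstein canonical Fano threefolds with Picard number one}, arXiv:2507.04615.
\bibitem{Na} Y. Namikawa, \emph{Smoothing Fano 3-folds}, J. Algebraic Geom. 6 (1997), 307--324.
\bibitem{Pr} Yu. Prokhorov, \emph{On the degree of Fano threefolds with canonical Gorenstein singularities}, Mat. Sb. 196 (2005), 81--122; corrected version, arXiv:math/0405347.
\bibitem{Re} M. Reid, \emph{Canonical 3-folds}, in: Journ\'ees de G\'eom\'etrie Alg\'ebrique d'Angers (1979), 273--310.
\bibitem{Sa} T. Sano, \emph{Classification of non-Gorenstein $\mathbb Q$-Fano $d$-folds of Fano index greater than $d-2$}, Nagoya Math. J. 142 (1996), 133--143.
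\end{thebibliography}

\end{document}
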